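# Degrees of Freedom and Information Criteria for Synthetic Controls with Noisy Donors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much the synthetic control method overfits when the outcomes of all units, donors included, are an arbitrary latent panel plus Gaussian shocks. The degrees of freedom split into a part spent on latent structure and a part spent on donor noise. The split yields an information criterion for the error under new shocks, with relative accuracy $n^{-1/2}$ up to a logarithm, where $n$ is the number of pre-treatment periods. Mallows' $C_p$ and generalized cross-validation are its two extreme cases. The result holds for any number of donors, any nonsingular shock covariance and any convex penalty, provided the fit stays away from interpolation. It implies an observable bound: to first order, the latent mismatch is at most the pre-treatment mismatch divided by $1-\mathrm{df}/n$.

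**Keywords:** Synthetic Controls, Overfitting, Degrees of Freedom, Information Criteria, Errors in Variables.

## 1 Introduction

A synthetic control is trusted when it tracks the treated unit before treatment. The usual justification is that each outcome is a latent component plus a transitory shock, and that matching outcomes matches latent components (Abadie, Diamond and Hainmueller, 2010). With many donors, the weights can match the shocks instead (Abadie and Vives-i-Bastida, 2022; Cummins et al., 2023).

Pouliot, Xie and Liu (2022; henceforth PXL) ask whether the method overfits, and they compute its degrees of freedom. Their analysis conditions on the observed donors. It describes an experiment in which the treated unit receives new shocks while the donors keep their old ones. After treatment, however, every unit receives new shocks, and bias comes from the mismatch in latent components. This paper answers the overfitting question for that experiment.

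#### Degrees of freedom

Let RSS be the pre-treatment residual sum of squares and df the realized degrees of freedom. For the classical estimator, df is the number of active donors minus one. Put

$$f=\mathrm{df}/n,\qquad \mathrm{GCV}=\mathrm{RSS}/(1-f)^2 .$$

We show that, to first order, the squared error $\mathcal R$ under new shocks satisfies

$$\mathrm{RSS}\le \mathcal R\le (1+f^2)\,\mathrm{GCV},$$

and that the squared latent mismatch is at most GCV. These bounds require no knowledge of the latent panel or of the shock covariance. In a factor model with $o(n)$ factors, which may be trending or weak, $\mathcal R$ equals GCV to first order. In that model the method overfits exactly when df is not negligible relative to $n$.

Earlier theory for noisy donors gives bounds in terms of unobserved quantities, or conditions under which overfitting vanishes (Arkhangelsky et al., 2021; Ben-Michael et al., 2021; Ferman, 2021; Hirshberg, 2021). Some of it allows more general shocks than we do, but it does not measure overfitting that persists. Spruk (2026) observes that the classical degrees-of-freedom correction does not transfer to noisy donors, and splits the sample instead.

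#### Information criteria

Our main result locates $\mathcal R$ within these bounds. We split df into a latent part $\hat d$ and a noise part $\mathrm{df}-\hat d$, and prove that

$$\mathcal R\approx\Big(\frac{n-\hat d}{n-\mathrm{df}}\Big)^2\mathrm{RSS}+2s^2\hat d .$$

Here $s^2$ is the variance of a new shock to the gap between the treated unit and its synthetic control. When $\hat d=\mathrm{df}$, this is the criterion of Mallows (1973) used by PXL. When $\hat d=0$, it is the generalized cross-validation criterion of Craven and Wahba (1979).

The closest results concern regression on centered, identically distributed Gaussian rows. Bayati et al. (2013) and Miolane and Montanari (2021) justify degrees-of-freedom risk estimates for the lasso. Bellec (2023) treats convex penalties when $p/n$ is bounded, under strong convexity or sparsity conditions. Bellec and Shen (2022) correct residuals by a trace like the one used below. Our design has an arbitrary deterministic mean, which is what produces $\hat d$. We also need no bound on $p/n$, no sparsity and no strong convexity.

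The proof builds on two existing ideas. One is the auxiliary problem of Gordon (1988), as used by Thrampoulidis et al. (2014). The other is that conditioning on the optimality conditions leaves a Gaussian law tilted by a determinant (Bellec, 2025, 2026). We expand that determinant into latent and noise terms and compare it, term by term, with the corresponding determinant for the auxiliary problem.

#### Framework, target and notation

The treated series $Y\in\mathbb R^n$ and the donor matrix $X\in\mathbb R^{n\times p}$ satisfy

$$Z=(Y,X)=M+\mathcal E. \tag{1}$$

The latent panel $M$ is an arbitrary nonrandom matrix. The rows of $\mathcal E$ are independent $N(0,\Sigma)$, with $\Sigma\succ0$ arbitrary. For fitted weights $\hat\beta$, write $\hat u=(1,-\hat\beta^T)^T$ and

$$r=Z\hat u,\qquad \mathrm{RSS}=\|r\|^2,\qquad b=M\hat u,\qquad s^2=\hat u^T\Sigma\hat u .$$

Thus $r$ is the observed gap and $b$ is the latent gap. With $Z'$ an independent copy of $Z$, the target is

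$$\mathcal R=E\big[\|Z'\hat u\|^2\mid Z\big]=\|b\|^2+ns^2 .$$

The effective rank of the latent panel is

$$r_{\mathrm{eff}}=\operatorname{tr}\big[M^TM(M^TM+n\Sigma)^{-1}\big]\le\operatorname{rank}M .$$

Section 2 defines the estimators. Section 3 states the main theorem and the overfitting bounds. Section 4 applies them to tuning and to treatment effects, and Section 5 concludes. Proofs are in the Appendix.

## 2 The Synthetic Control Method

We consider

$$\hat\beta\in\arg\min_\beta\ \tfrac12\|Y-X\beta\|^2+\mathrm{pen}(\beta). \tag{2}$$

The function $\mathrm{pen}:\mathbb R^p\to(-\infty,\infty]$ is closed, proper and convex, and is such that the minimum is always attained. It is nonrandom, or independent of $\mathcal E$ and conditioned upon.

The indicator of the simplex gives the classical estimator. Problem (2) also covers constrained ridge, the elastic net, and matching constraints or distance penalties built from covariates independent of $\mathcal E$. An intercept is handled by projecting onto the orthogonal complement of the constant vector, which gives (1) with $n-1$ periods.

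**Proposition 2.1.** *Almost surely on $\{\mathrm{RSS}>0\}$, the solution of (2) is unique. If $\vartheta^T\beta$ is subtracted from the objective, the solution is differentiable at $\vartheta=0$, with a symmetric derivative $\hat A\succeq0$.*

For the examples above, with ridge term $\lambda\|\beta\|^2/2$ and $\lambda\ge0$,

$$\hat A=U(U^TX^TXU+\lambda I)^{-1}U^T. \tag{3}$$

The columns of $U$ are an orthonormal basis of the directions that preserve the binding constraints and, under an $\ell_1$ penalty, the zero coefficients.

## 3 Information Criteria and Degrees of Freedom

### 3.1 Two kinds of degrees of freedom

The divergence of $X\hat\beta$ with respect to $Y$ is

$$\mathrm{df}=\operatorname{tr}(X\hat AX^T).$$

This is the statistic of PXL. Sensitivity to donor noise is measured by a second trace. Let $\Gamma$ be the donor block of $\Sigma-\Sigma\hat u\hat u^T\Sigma/s^2$, which is the covariance of new donor shocks given the new shock to the gap. Define

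$$\kappa=\operatorname{tr}(\Gamma\hat A)\ge0,\qquad \hat d=\mathrm{df}-(n-\mathrm{df})\kappa .$$

Then $1+\kappa=(n-\hat d)/(n-\mathrm{df})$, and the criterion is

$$\mathrm{IC}=(1+\kappa)^2\,\mathrm{RSS}+2s^2\hat d. \tag{4}$$

It depends only on the data and $\Sigma$.

### 3.2 The main theorem

**Theorem 3.1.** *For each $\delta\in(0,1)$ there are constants $C,c>0$, depending only on $\delta$, with the following property. Let $x\ge1$, and let $\Pi$ be a nonrandom orthogonal projection of $\mathbb R^n$ with rank $q$. Put*

$$\Lambda=x+\log(\mathcal R/s^2),\qquad \varepsilon=\sqrt{\Lambda/n},\qquad \mathcal G=\{\mathrm{RSS}>0,\ \mathrm{df}\le(1-\delta)n,\ \varepsilon\le c\}.$$

*On $\mathcal G$, outside an event of probability at most $Ce^{-x}$:*

*(i) $|\mathrm{IC}-\mathcal R|\le C\varepsilon\mathcal R$;*

*(ii) $-C\varepsilon n\le\hat d\le\min\{\mathrm{df},\,C(r_{\mathrm{eff}}+\varepsilon n)\}$;*

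*(iii) $ns^2\le(1+C\varepsilon)\,\mathrm{GCV}$;*

*(iv) $\|\Pi\{b-(1+\kappa)r\}\|\le Cs\sqrt{q+\Lambda}+C\varepsilon\|\Pi r\|$.*

The number of donors does not appear. The condition on df concerns the realized fit and can be checked. If $\|b\|/s$ is at most polynomial in $n$, then $\varepsilon$ is of order $\sqrt{(x+\log n)/n}$.

That rate is optimal up to the logarithm, even for fixed weights. In that case $r\sim N(b,s^2I)$, and when $\|b\|^2=ns^2$ no test can reliably separate $b$ from $(1+n^{-1/2})b$.

### 3.3 Does the synthetic control method overfit?

**Corollary 3.1.** *Whenever the conclusions of Theorem 3.1 hold on $\mathcal G$,*

$$(1-C\varepsilon)\,\mathrm{RSS}\le\mathcal R\le(1+C\varepsilon)\frac{1+f^2}{(1-f)^2}\,\mathrm{RSS}, \tag{5}$$

$$\|b\|\le(1+C\varepsilon)\frac{\|r\|}{1-f}, \tag{6}$$

$$|\mathcal R/\mathrm{GCV}-1|\le C(\varepsilon+r_{\mathrm{eff}}/n). \tag{7}$$

For the classical estimator, the PXL criterion with variance estimate $\mathrm{RSS}/(n-\mathrm{df})$ equals $(1-f^2)\mathrm{GCV}$. It was designed for the conditional risk. By (7), it understates $\mathcal R$ by the factor $1-f^2$ in a factor model.

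**Remark 3.1 (Sharpness).** The upper bounds cannot be improved over the class (2). Both examples use ridge regression with a target ratio $f\in(0,1)$.

For (5), take $M=(0,I_n)$, unit variance for the treated shocks, and $\lambda=(1-f)/f$. As the donor variances tend to zero, $\hat\beta\to fY$ and $\mathrm{df}\to fn$. Hence $\mathrm{RSS}\to(1-f)^2\|Y\|^2$ and $\mathcal R\to n+f^2\|Y\|^2$, where $\|Y\|^2\sim n$.

For (6), take $M=(b_0,0)$, $\Sigma=I$ and $\lambda=p(1-f)/f$. As $p\to\infty$, $\mathrm{df}\to fn$ and $r\to(1-f)Y$, while $b=b_0$. Equality is approached when $\|b_0\|^2/n\to\infty$.

**Remark 3.2 (Some prior information is necessary).** Draw $M$ with independent $N(0,\gamma)$ entries and let $\Sigma=(1-\gamma)I$, where $0\le\gamma<1$. The law of $Z$ does not depend on $\gamma$. Given $Z$,

$$b\sim N\big(\gamma r,\ \gamma(1-\gamma)\|\hat u\|^2I\big).$$

Applying (7) at $\gamma=0$ gives $n\|\hat u\|^2\sim\mathrm{GCV}$. Therefore $\mathcal R\sim\gamma^2\mathrm{RSS}+(1-\gamma^2)\mathrm{GCV}$. When $f$ stays away from zero and one, $\mathcal R$ cannot be estimated consistently without information on $\Sigma$, as in (4), or on $M$, as in (7).

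### 3.4 Discussion of the assumptions

An estimate of $\Sigma$ suffices for (4), for example one obtained from the micro data behind the panel. If $(1-\alpha)\Sigma\preceq\hat\Sigma\preceq(1+\alpha)\Sigma$, then $s^2$ and $\kappa$ change by factors in $[1-\alpha,1+\alpha]$. Under the conclusions of the theorem, IC then changes by $O(\alpha)\mathcal R$.

Trends, breaks and persistent components are unrestricted as part of $M$. The shocks must be Gaussian, and independent and identically distributed over time. The theorem does not cover penalties computed from the fitted outcomes themselves. In particular, it covers the penalty of Abadie and L'Hour (2021) only when the distances come from separate data.

## 4 Forecasting Counterfactuals

### 4.1 Selecting a tuning parameter

Let $\mathcal P$ be a finite set of penalties, such as a grid of tuning parameters or of covariate weighting matrices. Call a fit *eligible* if $\mathrm{RSS}>0$ and $\mathrm{df}\le(1-\delta)n$. Let $\bar\varepsilon$ be the largest $\varepsilon$ among eligible fits, computed with $x+\log|\mathcal P|$ in place of $x$.

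**Corollary 4.1.** *Outside an event of probability at most $Ce^{-x}$, if some fit is eligible and $\bar\varepsilon\le c$, the eligible fit with the smallest IC satisfies*

$$\mathcal R\le(1+C\bar\varepsilon)\min_{\mathrm{eligible}}\mathcal R .$$

*The same holds for GCV with $\bar\varepsilon+r_{\mathrm{eff}}/n$ in place of $\bar\varepsilon$ in the display.*

In a factor model, the best of $e^{o(n)}$ candidates can thus be matched to first order, without splitting the sample or estimating a variance.

### 4.2 Treatment effects

Suppose the untreated outcomes, averaged over $n_1$ post-treatment periods, equal $M^Ta+\mathcal E_*$. Here $a\in\mathbb R^n$ is nonrandom and $\mathcal E_*\sim N(0,\Sigma/n_1)$ is independent of $Z$.

This holds in a factor model $M=F\Theta^T$ in which $F$ has full column rank. One can take $a=F(F^TF)^{-1}\bar F$, where $\bar F$ is the average post-treatment factor vector.

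The estimated average effect $\hat\tau$ has error $\hat\tau-\tau=a^Tb+\mathcal E_*^T\hat u$, so its conditional bias is $a^Tb$. Let $z_{1-\alpha/2}$ denote the normal quantile.

**Corollary 4.2.** *On $\mathcal G$, outside an event of probability at most $\alpha+Ce^{-x}$,*

$$|\hat\tau-\tau|\le(1+C\varepsilon)\,\frac{\sqrt{\mathrm{RSS}/n}}{1-f}\Big(\sqrt n\,\|a\|+\frac{z_{1-\alpha/2}}{\sqrt{n_1}}\Big). \tag{8}$$

*On $\mathcal G$, outside an event of probability at most $Ce^{-x}$,*

$$|a^Tb-(1+\kappa)a^Tr|\le Cs\|a\|\sqrt\Lambda+C\varepsilon|a^Tr|. \tag{9}$$

Using (8) requires only a bound on the leverage $\|a\|^2$. Inequality (9) bears on corrections of the difference-in-differences type with fixed time weights, which subtract $a^Tr$. That correction is too small by the factor $1+\kappa$, which is $1/(1-f)$ to first order when $r_{\mathrm{eff}}=o(n)$. Bellec and Zhang (2022) found an analogous adjustment for the debiased lasso.

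## 5 Conclusion

When donors are noisy, degrees of freedom spent on latent structure add to the error, while those spent on donor noise multiply it. Criterion (4) accounts for both. Even when the split is unknown, the pre-treatment fit and the number of active donors bound the latent mismatch. Extensions to non-Gaussian shocks and to unknown serial dependence remain open.

## Appendix A. Lemmas and Proofs of Main Results

**Notation.** Put $m=p+1$ and $N=n-1$. Replace $Z$, $M$ and $u$ by $Z\Sigma^{-1/2}$, $M\Sigma^{-1/2}$ and $\Sigma^{1/2}u$. Then $Z-M$ has independent standard normal entries, and (2) becomes

$$\min_u\ \tfrac12\|Zu\|^2+g(u),$$

where the domain of $g$ lies in a hyperplane $\mathcal H$ that does not contain $0$.

Write $s=\|u\|$, $\omega=u/s$ and $P_\omega=I-\omega\omega^T$, and define $P_\rho$ likewise for a unit vector $\rho\in\mathbb R^n$. The derivative with respect to a linear tilt becomes $A=\Sigma^{1/2}\operatorname{diag}(0,\hat A)\Sigma^{1/2}$. Thus

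$$\mathrm{df}=\operatorname{tr}(ZAZ^T),\qquad \kappa=\operatorname{tr}(P_\omega A).$$

Let $e_i(H)$ be the sum of the principal $i\times i$ minors of $H$, with $e_0=1$. Constants, including those in $O(\cdot)$, depend only on $\delta$.

We use three standard results.

- The area formula (Evans and Gariepy, 1992): if $\Psi$ is a locally Lipschitz map between spaces of equal dimension and $\varphi\ge0$, then $\int\varphi\,|\det\Psi'|=\int\sum_{v\in\Psi^{-1}(y)}\varphi(v)\,dy$.
- The Gaussian logarithmic Sobolev inequality (Gross, 1975): $\operatorname{Ent}(\varphi^2)\le2E\|\nabla\varphi\|^2$.
- The Gaussian moment inequality (Pisier, 1986): $\|\varphi-E\varphi\|_{L^l}\le C\sqrt l\,\|\nabla\varphi\|_{L^l}$ for $l\ge2$.

**Proof roadmap.** Section A.1 computes the density of the solution. Section A.2 introduces an unobserved integer $D$, the latent degrees of freedom, and compares this density with an auxiliary one. Section A.3 relates $D$ to $\kappa$. Section A.4 combines these results.

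### A.1 The law of the solution

For $w\in\mathbb R^m$, let $u=\operatorname{prox}_g(w)$ and $y=u-w$. This parametrizes bijectively the pairs with $-y\in\partial g(u)$. The proximal map is 1-Lipschitz and is the gradient of a convex function. At almost every $w$ it therefore has a symmetric Jacobian $J$ with $0\preceq J\preceq I$. The range of $J$ is parallel to $\mathcal H$, so it does not contain $\omega$.

On the open set $\mathcal W=\{w:u^Ty>0\}$, define the locally Lipschitz functions

$$\eta=\sqrt{u^Ty},\qquad v=y/\eta,\qquad R=\eta/s=\omega^Tv .$$

Let $\rho$ be a unit vector, and let $B$ be an $n\times m$ matrix with $B^T\rho=0$ and $B\omega=0$. For $z>0$ and $t\ge0$, let $\Delta(B;z,t)$ be the absolute determinant of the linear map

$$(d\rho,dw)\longmapsto\big(z\,d\rho-B\,d\omega,\ \ dv-B^Td\rho-t\,d\omega\big)$$

on $\rho^\perp\times\mathbb R^m$.

**Lemma A.1.** *For almost every $w\in\mathcal W$ there are a number $\chi>0$, a subspace $\mathcal U\subset\omega^\perp$ with an orthonormal basis, and a diagonal matrix $Q\succeq0$, all depending only on $w$, such that*

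$$\Delta(B;z,t)=\chi z^N\det\big(Q+Rt\,I+(R/z)W^TW\big). \tag{A.1}$$

*Here $W$ is the $N\times\dim\mathcal U$ matrix of $B:\mathcal U\to\rho^\perp$ in orthonormal bases.*

*Proof.* We have $d\omega=P_\omega J\,dw/s$ and $dy=-(I-J)\,dw$. Put $T_0=I-vu^T/(2\eta)$. This matrix fixes $\omega^\perp$ pointwise, sends $v$ to $v/2$, and has determinant $1/2$. Differentiating $\eta^2=u^Ty$ and $y=\eta v$ gives

$$\eta\,dv=-T_0(I-J+vv^TJ)\,dw .$$

Let $H=R(B^TB/z+tP_\omega)$. Eliminating $d\rho$ by a Schur complement yields

$$\Delta=\tfrac12\eta^{-m}z^N\big|\det\big(I-J+(vv^T+H)J\big)\big| .$$

By Sylvester's identity, the last determinant equals $\det G(H)$, where

$$G(H)=I-J+J^{1/2}(vv^T+H)J^{1/2}\succeq0 .$$

The matrix $G(H)$ is the identity on $\ker J$. The map $L=P_\omega J^{1/2}$ is a bijection from $\operatorname{range}J$ onto a subspace $\mathcal U\subset\omega^\perp$. On $\operatorname{range}J$,

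$$G(H)=L^T(Q+H_{\mathcal U})L,\qquad Q=L^{-T}G(0)L^{-1}\succeq0,$$

where $H_{\mathcal U}$ is the compression of $H$ to $\mathcal U$. Choose, measurably in $w$, an orthonormal basis that diagonalizes $Q$, and set $\chi=\tfrac12\eta^{-m}(\det L)^2$. ∎

Define $\Psi(\rho,w,B)=\rho v^T+B$. If $Z=\Psi(\rho,w,B)$, then

$$Z\omega=R\rho,\qquad Z^T\rho=v. \tag{A.2}$$

Hence $Z^TZu=y$, and $u$ is a minimizer with residual $r=sR\rho\ne0$. Conversely, each minimizer with $r\ne0$ arises from exactly one triple, namely $\rho=r/\|r\|$, $w=u-Z^Tr$ and $B=P_\rho Z$.

Put $\bar B=P_\rho MP_\omega$, and let $\bar W$ be its matrix on $\mathcal U$.

**Lemma A.2.** *Almost surely on $\{\mathrm{RSS}>0\}$, the triple is unique. Its density on that event is*

$$(2\pi)^{-nm/2}\exp\Big\{-\tfrac12\big(\|v-M^T\rho\|^2+\|P_\rho M\omega\|^2+\|B-\bar B\|_F^2\big)\Big\}\,\chi R^N\det(Q+W^TW). \tag{A.3}$$

*The derivative $A$ exists and is positive semidefinite. With $A_0=(Q+W^TW)^{-1}$ and $\bar k=\operatorname{tr}(WA_0W^T)$,*

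$$\kappa=\operatorname{tr}A_0,\qquad 0\le\mathrm{df}-\bar k\le1. \tag{A.4}$$

*Proof.* Give $B$ coordinates using smooth orthonormal frames of $\rho^\perp$ and $\omega^\perp$. Such frames exist after one value of $\rho$ is removed, since $\omega$ stays in an open hemisphere. Then $\Psi$ is locally Lipschitz on a space of dimension $N+m+N(m-1)=nm$.

Differentiating (A.2) gives

$$P_\rho(dZ)\omega=R\,d\rho-B\,d\omega,\qquad (dZ)^T\rho=dv-B^Td\rho .$$

Varying the coordinates of $B$ changes only the remaining block $P_\rho(dZ)P_\omega$, and does so isometrically. The Jacobian of $\Psi$ is therefore $\Delta(B;R,0)$.

By the area formula, the triples at which $w$ is exceptional or this Jacobian vanishes have a null image. For every other $Z$, all preimages are isolated. The minimizers form a convex set and share the same residual, so there is at most one preimage. The area formula and (A.1) now give (A.3).

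With a tilt $\vartheta$, the optimality condition is $\Phi(w')=\vartheta$, where

$$\Phi(w')=Z^TZu(w')-u(w')+w' .$$

Since $Z^TZ=vv^T+B^TB$ and $\Delta(B;R,0)>0$, the derivative $\Phi'(w)=I-J+Z^TZJ$ is nonsingular. For small $\vartheta$, Brouwer's theorem gives a solution within $O(\|\vartheta\|)$ of $w$. Every solution in a small fixed ball around $w$ equals $w+\Phi'(w)^{-1}\vartheta+o(\|\vartheta\|)$. The solution set is convex, so there are no other solutions. Thus

$$A=J\Phi'(w)^{-1}=J^{1/2}G(B^TB)^{-1}J^{1/2}\succeq0 .$$

It follows that $P_\omega AP_\omega$ equals $A_0$ on $\mathcal U$ and vanishes on $\mathcal U^\perp$. Hence $\kappa=\operatorname{tr}A_0$ and $\mathrm{df}=\bar k+v^TAv$. Finally, $v^TAv\le1$ because $G(B^TB)\succeq J^{1/2}vv^TJ^{1/2}$. ∎

This proves Proposition 2.1. In the examples of Section 2 the proximal map is piecewise affine, so the binding constraints and signs are locally constant at almost every $w$. Differentiating the first-order conditions with that pattern fixed gives (3).

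### A.2 Latent degrees of freedom and a comparison of densities

If an $N\times k$ matrix $W_0$ has mean $\bar W_0$ and independent unit-variance Gaussian entries, with $k\le N$, then

$$E\det(W_0^TW_0)=\sum_{i=0}^ke_i(\bar W_0^T\bar W_0)\frac{(N-i)!}{(N-k)!}. \tag{A.5}$$

To see this, apply Cauchy–Binet and expand each $k\times k$ minor into products of a minor of the mean and a complementary minor of the noise. Distinct noise minors are orthogonal, and those of order $k-i$ have second moment $(k-i)!$. Each mean minor of order $i$ occurs for $\binom{N-i}{k-i}$ row sets. This gives (A.5).

For a set $S$ of columns of $W$, put $\pi_S=\prod_{j\notin S}Q_{jj}$ and $e_i(S)=e_i(\bar W_S^T\bar W_S)$. Since $Q$ is diagonal,

$$\det(Q+H)=\sum_S\pi_S\det H_{SS}. \tag{A.6}$$

On $\{\mathrm{RSS}>0\}$, enlarge the probability space in two steps.

1. Given $Z$, draw $S$ with probability proportional to $\pi_S\det(W_S^TW_S)$. Put $K=|S|\le N$.
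2. Given $(Z,S)$, draw $D\in\{0,\dots,K\}$ with $P(D=i)\propto e_i(S)(N-i)!$.

Given $Z$, the generating function of $K$ is $E[\theta^K\mid Z]=\det\{I+(\theta-1)WA_0W^T\}$. So $K$ is conditionally distributed as a sum of $N$ independent Bernoulli variables, with mean $\bar k$.

Given $(\rho,w,S)$, the matrix $W_S$ has the Gaussian law with mean $\bar W_S$ tilted by $\det(W_S^TW_S)$, and it is independent of $D$.

Integrating out $B$ with (A.5), the density of $(\rho,w,S,D)$ at $D=i$ is

$$(2\pi)^{-(m+N)/2}e^{-(\|v-M^T\rho\|^2+\|P_\rho M\omega\|^2)/2}\ \chi R^N\pi_S\,e_i(S)\frac{(N-i)!}{(N-|S|)!}. \tag{A.7}$$

Put $\mu=\rho^TM\omega$. For $t>\max(0,-\mu)$, define

$$z=t+\mu,\qquad \xi=z\rho-M\omega=t\rho-P_\rho M\omega,\qquad h=v-M^T\rho-t\omega. \tag{A.8}$$

Let $\phi_j(y)=y^je^{-y}/j!$.

**Lemma A.3.** *If $\psi\ge0$ has mean at most one under $N(0,I_n)$, then*

$$E\Big[\mathbf 1_{\{\mathrm{RSS}>0\}}\int_{\max(0,-\mu)}^\infty\psi(\xi)\,\frac{\phi_{N-D}(tz)}{\phi_{N-K}(tR)}\,dt\Big]\le\sqrt{2\pi}. \tag{A.9}$$

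*Proof. Injectivity.* We first show that $(\rho,w,t)\mapsto(\xi,h)$ is injective. Fix $(\xi,h)$ and consider Gordon's auxiliary function

$$\mathcal L(u,\rho)=\rho^T(Mu+\|u\|\xi)+h^Tu .$$

Take two preimages, indexed by $j=1,2$. Since $Mu_j+s_j\xi=s_jz_j\rho_j$ with $z_j>0$, the function $\mathcal L(u_j,\cdot)$ has the unique maximizer $\rho_j$ on the sphere. Also,

$$\mathcal L(u,\rho_j)=v_j^Tu+t_j(\|u\|-\omega_j^Tu).$$

Consequently

$$\eta_2=\mathcal L(u_2,\rho_2)\ge\mathcal L(u_2,\rho_1)\ge v_1^Tu_2,$$

and likewise $\eta_1\ge v_2^Tu_1$. Monotonicity of $\partial g$ gives $(y_1-y_2)^T(u_1-u_2)\le0$. Therefore

$$\eta_1^2+\eta_2^2\le\eta_1v_1^Tu_2+\eta_2v_2^Tu_1\le2\eta_1\eta_2 .$$

All these inequalities must be equalities. Hence $\rho_1=\rho_2$ and, since $t_1>0$, $\omega_1=\omega_2$. A ray meets $\mathcal H$ at most once, so $u_1=u_2$. Then (A.8) gives $t_1=t_2$ and $v_1=v_2$, whence $w_1=w_2$.

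*Jacobian.* Differentiating (A.8) and $t=\rho^T\xi$ gives

$$P_\rho\,d\xi=z\,d\rho-\bar B\,d\omega,\qquad \rho^Td\xi=dt+\omega^TM^Td\rho,$$

$$dh+\omega\rho^Td\xi=dv-\bar B^Td\rho-t\,d\omega .$$

The Jacobian is therefore $\Delta(\bar B;z,t)$. By injectivity and the area formula,

$$\int\psi(\xi)(2\pi)^{-(m+n)/2}e^{-(\|\xi\|^2+\|h\|^2)/2}\Delta(\bar B;z,t)\,d\rho\,dw\,dt\le1. \tag{A.10}$$

*Comparison.* By (A.8),

$$\|\xi\|^2+\|h\|^2=\|v-M^T\rho\|^2+\|P_\rho M\omega\|^2+2t(z-R).$$

By (A.1) and (A.6),

$$\Delta(\bar B;z,t)=\chi z^N\sum_S\pi_S\sum_ie_i(S)(R/z)^i(Rt)^{|S|-i}.$$

All terms are nonnegative, so those with $|S|>N$ may be dropped. With $k=|S|$, the $(S,i)$ term of the integrand in (A.10) is the density (A.7) multiplied by

$$\frac{\psi(\xi)}{\sqrt{2\pi}}\,e^{-t(z-R)}\Big(\frac zR\Big)^{N-i}(Rt)^{k-i}\frac{(N-k)!}{(N-i)!}=\frac{\psi(\xi)}{\sqrt{2\pi}}\,\frac{\phi_{N-i}(tz)}{\phi_{N-k}(tR)} .$$

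This proves (A.9). ∎

### A.3 Gaussian matrices tilted by a determinant

Define

$$T=K-(n-K)\operatorname{tr}(W_S^TW_S)^{-1}.$$

**Lemma A.4.** *Conditionally on $(\rho,w,S)$, we have $ET=ED$ and $E|T|^{5/4}\le Cn^{5/4}$. There is also a constant $c_1>0$ such that, if $K\le(1-\delta/2)n$ and $1\le x\le c_1n$, then with conditional probability at least $1-Ce^{-x}$,*

$$|T-D|\le C\sqrt{nx},\qquad D\le C(r_{\mathrm{eff}}+\sqrt{nx}). \tag{A.11}$$

*Proof.* Write $k=K$, $\nu=n-k$, $V=\det(W_S^TW_S)$ and $\Omega=(W_S^TW_S)^{-1}$. The case $k=0$ is trivial. Let $E_\theta$ denote expectation under the Gaussian law tilted by $V^\theta$, so that the actual law corresponds to $\theta=1$.

*Step 1: the mean.* The product $V\operatorname{tr}\Omega$ is the sum of the $k$ Gram determinants obtained by deleting one column. Applying (A.5) to each gives

$$E_0[V\operatorname{tr}\Omega]=\sum_i(k-i)\,e_i(S)\frac{(N-i)!}{(N-k+1)!} .$$

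Dividing by $E_0V$ gives $\nu E_1\operatorname{tr}\Omega=k-ED$, that is, $ET=ED$.

*Step 2: one column.* Fix a unit vector $a\in\mathbb R^k$ and rotate it to the first coordinate. Then $a^T\Omega a=1/\zeta$, where $\zeta$ is the squared distance from the first column to the span of the others. Given the other columns, $V$ is proportional to $\zeta$, and under $E_0$ the variable $\zeta$ is noncentral $\chi^2_\nu$. Tilting by $\zeta^\theta$ makes it stochastically larger. So $\zeta$ dominates $\chi^2_\nu$ for every $\theta\ge0$.

Still conditionally on the other columns, for every $\nu\ge1$,

$$E_1\zeta^{-5/4}=\frac{E_0\zeta^{-1/4}}{E_0\zeta}\le C\nu^{-5/4}.$$

Minkowski's inequality, applied to the diagonal of $\Omega$, gives the moment bound on $T$.

From now on $\nu\ge\delta n/2$, and $n$ is large because $1\le c_1n$.

*Step 3: concentration of $T$.* We bound $\|\Omega\|$ by averaging over directions, as in Bürgisser and Cucker (2010). Put $j=\lfloor\nu/4\rfloor$. Step 2 gives $E_0(a^T\Omega a)^j\le(2/\nu)^j$. For $a$ uniform on the sphere,

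$$Ea_1^{2j}=\prod_{l=0}^{j-1}\frac{2l+1}{k+2l}\ge\Big(\frac j{6n}\Big)^j .$$

Averaging over $a$ yields $E_0\|\Omega\|^j\le(C/n)^j$.

We have $\|\nabla\operatorname{tr}\Omega\|^2=4\operatorname{tr}\Omega^3\le4n\|\Omega\|^3$. Apply the Gaussian moment inequality to $\operatorname{tr}(W_S^TW_S+\lambda I)^{-1}$ and let $\lambda\downarrow0$. For $1\le l\le j/3$ this gives

$$\big(E_0|\operatorname{tr}\Omega-E_0\operatorname{tr}\Omega|^{2l}\big)^{1/(2l)}\le C\sqrt l/n. \tag{A.12}$$

Next, $\|\nabla\log V\|^2=4\operatorname{tr}\Omega$. For $1\le\theta\le2$, the logarithmic Sobolev inequality and Step 2 give

$$\frac d{d\theta}\frac{\log E_0V^\theta}{\theta}=\frac{\operatorname{Ent}(V^\theta)}{\theta^2E_0V^\theta}\le2E_\theta\operatorname{tr}\Omega\le\frac{2k}{\nu-2}\le C .$$

Hence $E_0V^2\le C(E_0V)^2$. Cauchy–Schwarz and (A.12) then give $(E_1|T-ET|^l)^{1/l}\le C\sqrt l$. Taking $l=x$, we obtain $|T-ET|\le C\sqrt x$ with probability at least $1-e^{-x}$.

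*Step 4: concentration of $D$.* Let $p_i=P(D=i)$. Its support is an interval. At interior points of that interval, Newton's inequalities give

$$\frac{p_{i-1}p_{i+1}}{p_i^2}\le\frac{i(k-i)}{(i+1)(k-i+1)}\cdot\frac{N-i+1}{N-i}\le\frac i{i+1}\le e^{-1/n}.$$

If $i_0$ is a mode, then $p_{i+l}\le p_ie^{-l(l-1)/(2n)}$ for $i\ge i_0$, and symmetrically below $i_0$. Summing over $i$ gives

$$P(|D-i_0|\ge l)\le2e^{-l(l-1)/(2n)} .$$

Thus $|D-ED|\le C\sqrt{nx}$ with probability at least $1-2e^{-x}$.

*Step 5: the size of $D$.* The sequence $(N-i)!\,\nu^i$ is nonincreasing for $0\le i\le k$. So $D$ is stochastically dominated by the law proportional to $e_i(S)\nu^{-i}$. If $\lambda_l$ are the eigenvalues of $\bar W_S^T\bar W_S$, then

$$ED\le\sum_l\frac{\lambda_l}{\lambda_l+\nu}\le\frac n\nu\,r_{\mathrm{eff}} .$$

The last step uses that the singular values of $\bar W_S$ are at most the corresponding ones of $M$. Steps 1, 3, 4 and 5 give (A.11). ∎

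**Lemma A.5.** *We have $|E[T\mid Z]-\hat d|\le1+\kappa$.*

*Proof.* The gradient of $\log\det(Q+W^TW)$ in $W$ is $2WA_0$. Its divergence is $2\{(N-\bar k)\kappa-\operatorname{tr}(WA_0^2W^T)\}$. Writing $\nabla^2$ for the Laplacian, we get

$$\frac{\nabla^2\det(Q+W^TW)}{2\det(Q+W^TW)}=(N-\bar k)\kappa+\operatorname{tr}(WA_0^2W^T).$$

The case $Q=0$ shows that, almost surely for $|S|\le N$,

$$\tfrac12\nabla^2\det(W_S^TW_S)=(n-|S|)\det(W_S^TW_S)\operatorname{tr}(W_S^TW_S)^{-1}.$$

For $|S|>N$ the determinant vanishes identically. Applying the Laplacian to (A.6) with $H=W^TW$ therefore gives

$$E[T\mid Z]=\bar k-(N-\bar k)\kappa-\operatorname{tr}(WA_0^2W^T).$$

The last trace lies in $[0,\kappa]$. The claim follows from (A.4). ∎

### A.4 Proofs of main results

**Proof of Theorem 3.1.** Put $x'=10(x+\log n)$. Since $\mathcal R/s^2=\|M\omega\|^2+n\ge n$, on $\mathcal G$ we have $x'\le10\Lambda\le10c^2n$. We may assume $x'\le10c^2n$, since otherwise $\mathcal G$ is empty. Taking $c$ small makes $n$ large and Lemma A.4 applicable at level $x'$.

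*Step 1: an exceptional event.* Let

$$\psi(\xi)=c_0\Big[\exp\big\{(\|\xi\|-\sqrt n)^2/8\big\}+2^{-q/2}\exp\big\{\|\Pi\xi\|^2/4\big\}\Big].$$

By Gaussian concentration, $\psi$ has mean at most one for an absolute constant $c_0>0$. Let $\mathcal B\subset\{\mathrm{RSS}>0\}$ be the event on the enlarged space where at least one of the following occurs:

- the integral in (A.9) exceeds $e^{x'}$;
- $|K-\bar k|>\sqrt{nx'}$;
- $K\le(1-\delta/2)n$ and (A.11) fails at level $x'$.

Markov's inequality, Hoeffding's inequality and Lemma A.4 give $P(\mathcal B)\le Ce^{-x'}$.

*Step 2: estimates on $\mathcal G\setminus\mathcal B$.* Here $K=\mathrm{df}+O(n\varepsilon)$, so $D\le K\le(1-\delta/2)n$ and (A.11) holds.

On the domain of integration, $tz=t(t+\mu)$ increases from $0$ to $\infty$, with derivative $\sqrt{\mu^2+4tz}$. Consider the interval of $t$ on which $N-D\le tz\le N-D+1$. There the derivative is at most $2\sqrt{\mathcal R}/s$, so the interval has length at least $s/(2\sqrt{\mathcal R})$. Stirling's formula gives $\phi_{N-D}(tz)\ge1/(C\sqrt n)$ on it. Hence it contains a point $t$ with

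$$\frac{\psi(\xi)}{\phi_{N-K}(tR)}\le Ce^{x'}\mathcal R/s^2\le Ce^{11\Lambda}.$$

We have $\psi\ge c_0$ and $\phi_j(y)\le\exp\{-(\sqrt y-\sqrt j)^2\}\le1$. At this $t$, it follows that

$$tz=n-D+O(1),\qquad tR=n-\mathrm{df}+O(n\varepsilon), \tag{A.13}$$

$$\|\xi\|^2=n+O(n\varepsilon),\qquad \|\Pi\xi\|^2\le C(q+\Lambda). \tag{A.14}$$

Since $t=\rho^T\xi\le\|\xi\|$, we obtain $n-\mathrm{df}\le(1+C\varepsilon)\sqrt n\,R$. As $R^2=\mathrm{RSS}/s^2$, this is conclusion (iii). It also gives $R^2\ge n/C$.

Now compute $z/R$ in two ways, as $tz/(tR)$ and as $\mu/R+tR/R^2$:

$$\frac zR=\frac{n-D}{n-\mathrm{df}}+O(\varepsilon)=\frac\mu R+\frac{n-\mathrm{df}}{R^2}+O(\varepsilon). \tag{A.15}$$

Define

$$d^*=n-(n-\mathrm{df})\Big(\frac\mu R+\frac{n-\mathrm{df}}{R^2}\Big),$$

which depends on $Z$ but not on $(S,D)$. By (A.15) and (A.11),

$$D=d^*+O(n\varepsilon),\qquad T=d^*+O(n\varepsilon). \tag{A.16}$$

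*Step 3: removing the randomization.* Let $\Upsilon=E[(n+|T|)\mathbf 1_{\mathcal B}\mid Z]$. By Hölder's inequality and Lemma A.4,

$$E\Upsilon\le Cn\,P(\mathcal B)^{1/5}\le Ce^{-x}.$$

The exceptional event in the theorem is $\{\Upsilon>1\}$.

Fix $Z\in\mathcal G$ with $\Upsilon\le1$. Then $P(\mathcal B\mid Z)\le1/n$, so some realization of $(S,D)$ lies outside $\mathcal B$. Fix one, together with its $t$ from Step 2. In particular, (iii) holds and $|d^*|\le Cn$.

Averaging (A.16) over all realizations outside $\mathcal B$, and bounding the remaining contribution by $C\Upsilon$, gives

$$E[T\mid Z]=d^*+O(n\varepsilon).$$

Lemma A.5 then shows that $(n-\mathrm{df}-1)\kappa\le Cn$, so $\kappa\le C$. Applying it again, with (A.15) and (A.16),

$$\hat d=D+O(n\varepsilon),\qquad 1+\kappa=z/R+O(\varepsilon). \tag{A.17}$$

*Step 4: conclusion.* Part (ii) follows from (A.17), (A.11), $D\ge0$ and $\kappa\ge0$.

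Since $M\omega=z\rho-\xi$ and $\rho^T\xi=t$, (A.13) and (A.14) give

$$\mathcal R/s^2=z^2-2tz+\|\xi\|^2+n=z^2+2D+O(n\varepsilon).$$

Thus $z^2\le C\mathcal R/s^2$. Also $R\le2z$ by (A.17). Substituting (A.17) and multiplying by $s^2$ yields

$$\mathcal R=(1+\kappa)^2\,\mathrm{RSS}+2s^2\hat d+O(\varepsilon\mathcal R),$$

which is (i). Finally, $b=sM\omega=(z/R)r-s\xi$, so (iv) follows from (A.14) and (A.17). ∎

**Proof of Corollary 3.1.** Decrease $c$ so that $C\varepsilon\le1/2$ in (i). Put $\theta=\hat d/n$. By (ii), $-C\varepsilon\le\theta\le f$, and

$$\mathrm{IC}=(1-\theta)^2\,\mathrm{GCV}+2\theta ns^2 .$$

By (iii) and the identity $(1-\theta)^2+2\theta=1+\theta^2$, we have $\mathrm{IC}\le(1+f^2+C\varepsilon)\mathrm{GCV}$. Also $\mathrm{IC}\ge\mathrm{RSS}-C\varepsilon\mathcal R$. With (i), these prove (5). Next,

$$\|b\|^2=\mathcal R-ns^2\le(1-\theta)^2\,\mathrm{GCV}+(2\theta-1)ns^2+C\varepsilon\,\mathrm{GCV}.$$

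By (iii), the right side is at most $[\max\{(1-\theta)^2,\theta^2\}+C\varepsilon]\,\mathrm{GCV}$, which proves (6). Finally, $|\mathrm{IC}-\mathrm{GCV}|\le C|\theta|\,\mathrm{GCV}$, so (i) and (ii) give (7). ∎

**Proof of Corollary 4.1.** Apply the theorem to each penalty at level $x+\log|\mathcal P|$ and take a union bound. Compare the selected fit with the best eligible fit using (i) or (7). If $r_{\mathrm{eff}}/n$ is not small, use (5) instead, which bounds $\mathcal R/\mathrm{GCV}$ above and below by positive constants. ∎

**Proof of Corollary 4.2.** Given $Z$, the variable $\mathcal E_*^T\hat u$ is $N(0,s^2/n_1)$. Combining this with $|a^Tb|\le\|a\|\|b\|$, (6) and (iii) gives (8). For (9), apply (iv) with $\Pi$ the projection onto the span of $a$. ∎
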